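\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N_0}
\newcommand{\V}{\mathsf V}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\vc}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

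\begin{document}
\title{Limit subvarieties of the min-plus variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16Y60, 08B05, 08B15, 37B10}
\keywords{additively idempotent semiring, incline, limit variety,
min-plus algebra, minimal subshift.}

\begin{abstract}
Zhou and Gao found a limit subvariety of the variety $\cV$ generated by
$(\N,\min,+)$ and left its uniqueness open. We prove that $\cV$ has
continuum many limit subvarieties. The number of those satisfying
$x^m=x^{m+1}$ is zero for $m=1$, two for $m=2$, and continuum for every
$m\geq3$. For $m=2$ we identify both and characterize hereditary finite
basability by explicit identities. For each $m\geq3$ we attach an explicit
limit variety to every minimal subshift, and the variety determines the
subshift up to reversal and renaming of letters. We also show that a
finitely based variety of commutative inclines is hereditarily finitely
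based if and only if it has at most countably many subvarieties.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A semiring is called additively idempotent, or an ai-semiring, when its
additive reduct is a semilattice. It is then ordered by
$a\preceq b\iff a+b=b$, and it is an \emph{incline} if every product lies
below both of its factors; see \cite{CKR}. Distributive lattices are
commutative inclines. So is the min-plus semiring $A=(\N,\min,+)$, in which
$\preceq$ reverses the numerical order. Our signature consists of the two
binary operations only.

A variety is \emph{hereditarily finitely based} if each of its subvarieties
can be defined by finitely many identities. The minimal nonfinitely based
varieties are called \emph{limit varieties}. By Zorn's lemma, a variety is
hereditarily finitely based exactly when it contains no limit variety.
Ren, Jackson, Zhao and Lei \cite{RJZL} obtained an explicit infinite family
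of limit varieties from flat semirings. They also showed that a continuum of
limit varieties of ai-semirings exists, without describing its members.
Further explicit examples appear in \cite{LRY,MY,SRG}, and Wang and Yue
\cite{WY} built one from an infinite directed path. Shao and Yue \cite{SY}
proved that the variety generated by the max-plus semiring has exactly one
limit subvariety.

Our subject is the variety $\cV=\V(A)$. Let $\cI$ be the variety of all
commutative inclines, and put
\[
 \cI_m=\cI\cap\Mod(x^m=x^{m+1}),\qquad \cU_m=\cV\cap\cI_m\qquad(m\geq1).
\]
Aceto, \'Esik and Ing\'olfsd\'ottir \cite{AEI} described tropical identities
in terms of convexity. Zhou and Gao \cite[Theorem~1.1]{ZG} proved that every
proper subvariety of $\cV$ lies in some $\cU_m$, that $\cV$ has continuum
many subvarieties, and that $\cU_2$ contains an explicit limit variety
$\cZ$. They left open whether $\cZ$ is the only limit subvariety of $\cV$,
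and how the limit subvarieties can be classified. They also showed that
finite members of $\cV$ generate hereditarily finitely based varieties.
Wu \cite{Wu}, building on work of Gusev and Volkov \cite{GV}, extended this
to all finite inclines.

We determine the number of limit subvarieties of every $\cU_m$. To state the
result, let $q_n=x_1\cdots x_n$ for $n\geq4$, and consider the identities
\begin{align*}
 G_2:&& xyz^2&\preceq x^2yz^2+xy^2z^2,\\
 \mathsf H_n:&& q_n&\preceq\sum_{u=1}^n q_nx_u
       +\sum_{u=1}^{n-1}\prod_{v\ne u}x_v^2,\\
 \mathsf J_n:&& x_0q_n&\preceq\sum_{u=0}^n x_0q_nx_u
       +\sum_{u=1}^{n-1}x_u\prod_{v\ne u}x_v^2,
\end{align*}
where $v$ ranges over $\{1,\ldots,n\}$. The varieties $\cZ'$ and
$\cL_{m,\Xi}$ below are generated by explicit finite semirings, given in
Sections~\ref{sec:two} and~\ref{sec:paths}.

\begin{theorem}[Main theorem]\label{main}
\leavevmode
\begin{enumerate}
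\item The variety $\cV$ has exactly $2^{\aleph_0}$ limit subvarieties. For
both $\cU_m$ and $\cI_m$, the number of limit subvarieties is $0$ if $m=1$,
is $2$ if $m=2$, and is $2^{\aleph_0}$ if $m\geq3$.
\item The limit subvarieties of $\cI_2$ are $\cZ$ and $\cZ'$, and both lie in
$\cU_2$. A subvariety of $\cI_2$ is hereditarily finitely based if and only
if it satisfies some $\mathsf H_n$ and also satisfies either $G_2$ or some
$\mathsf J_n$.
\item For every $m\geq3$ and every minimal subshift $\Xi$ over a finite
alphabet, $\cL_{m,\Xi}$ is a limit subvariety of $\cU_m$ that is not
contained in $\cU_{m-1}$. We have $\cL_{m,\Xi}=\cL_{m',\Xi'}$ if and only if
$m=m'$ and $\Xi'$ arises from $\Xi$ by renaming the letters and possibly
reversing all sequences.
\item A variety of commutative inclines has either at most countably many or
exactly $2^{\aleph_0}$ subvarieties. It is hereditarily finitely based if and
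only if it is finitely based and has at most countably many subvarieties.
\end{enumerate}
\end{theorem}

Thus uniqueness fails already in $\cU_2$, where the classification is
complete. For $m\geq3$ no countable list is possible, and any classification
must include that of all minimal subshifts. We do not list all limit
subvarieties in this range; Remark~\ref{rem:more} shows that there are others.
We know of no earlier explicit uncountable family of limit varieties of
ai-semirings.

The recognition quotients, the restriction to the support of a monomial, and
the identity $G_2$ come from \cite{ZG}. Our finite basis proofs follow a
different route. From a nonfinitely based variety we extract a sequence of
sets of monomials, none of which is a minor of a later one. We determine the
shape of these sets from identities in few variables and then apply Dickson's
lemma. The roles of paths and cycles resemble those in Ding's theorem on the
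subgraph order \cite{Ding}. Uniformly recurrent words have been used to build
uncountably many minimal classes of graphs by Pouzet and Zaguia \cite{PZ} and
by Oudrar, Pouzet and Zaguia \cite{OPZ}; see also \cite{AB}.

Section~\ref{sec:prelim} sets up closed sets and their quotients.
Section~\ref{sec:chains} treats descending chains of varieties, and
Section~\ref{sec:two} settles the case $m=2$. The varieties $\cL_{m,\Xi}$ are
constructed in Section~\ref{sec:paths}, and their proper subvarieties are
shown to be finitely based in Section~\ref{sec:proper}. The parts of
Theorem~\ref{main} are assembled in Section~\ref{sec:end}.

\section{Identities and closed sets}\label{sec:prelim}

\subsection{Equational conventions}
Let $X$ be a finite nonempty set of variables. A nonzero vector $p\in\N^X$
represents the monomial $x^p$. Vectors are compared coordinatewise, $e_u$ is
a unit vector, and $\delta$ is the all-one vector. We use Dickson's lemma
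\cite{Dickson}: every infinite sequence in $\N^k$ has an infinite
nondecreasing subsequence. ``Almost all'' means all but finitely many.

An \emph{absorption} is an identity $x^q\preceq\sum_{p\in P}x^p$, written
$q\preceq P$, where $q\ne0$ and $P$ is a nonempty set of nonzero vectors. In
$\cI$, the inequality $q\geq p$ gives $x^q\preceq x^p$. Hence only the
finitely many minimal elements of $P$ matter, and we allow $P$ to be
infinite. Within $\cI$, every identity is equivalent to finitely many
absorptions in the same variables. Within $\cI_m$ all exponents may be
truncated at $m$, so $\cI_m$ is locally finite. By \cite{AEI}, in the form
given in \cite[Lemma~2.3]{ZG},
\begin{equation}\label{convex}
 \cV\models q\preceq P\quad\Longleftrightarrow\quad
 q\text{ lies above a convex combination of members of }P.
\end{equation}

Let $T\subseteq X$. If we replace all variables outside $T$ by a new variable
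$z$ and multiply by $z^m$, then $q\preceq P$ yields, within $\cI_m$,
\[
 x^{q|_T}z^m\preceq\sum_{p\in P}x^{p|_T}z^m .
\]
We call this the \emph{projection} of the absorption to $T$. Let $D$ be the
two-element lattice, and put
$P_q=\{p\in P:\supp p\subseteq\supp q\}$. Then $D\models q\preceq P$ if and
only if $P_q\neq\varnothing$. The next lemma adapts arguments from
\cite[Section~3]{ZG}.

\begin{lemma}\label{support}
Let $\cW\subseteq\cI_m$ be a variety.
\begin{enumerate}
\item If $D\notin\cW$, then $\cW\models x_1\cdots x_d\preceq y$ for some $d$,
and $\cW$ has finitely many subvarieties.
\item If $D\in\cW$ and $\cW\models q\preceq P$, then $P_q\ne\varnothing$ and
$\cW\models q\preceq P_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Some absorption $q\preceq P$ of $\cW$ has $P_q=\varnothing$. Replacing the
variables of $\supp q$ by $x$ and all others by $y$ gives $x^d\preceq y$ for
some $d$. Therefore $x_1\cdots x_d\preceq(x_1+\cdots+x_d)^d\preceq y$. It
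follows that an absorption whose left side has degree at least $d$ holds in
$\cW$. Any other absorption is equivalent within $\cW$ to the one obtained by
replacing all variables absent from its left side by $z^d$, since $z^d$ is the
least element. So each subvariety is defined within $\cW$ by absorptions in at
most $d$ variables. Up to renaming and truncation there are finitely many of
these.

(ii) Validity in $D$ gives $P_q\neq\varnothing$. Replace every variable outside
$\supp q$ by $e=\prod_{u\in\supp q}u^m$. The monomials of $P\setminus P_q$
become equal to $e$, and $e\preceq x^p$ for every $p\in P_q$.
\end{proof}

\subsection{Recognition quotients}
An \emph{affine substitution} is a map
\[
 \varphi:\N^Y\to\N^X,\qquad \varphi(p)=a_0+\sum_{y\in Y}p_ya_y,
\]
where $a_0,a_y\in\N^X$ and $a_y\ne0$ for all $y\in Y$. The absorption
$\varphi(q)\preceq\varphi(P)$ is a consequence of $q\preceq P$. An upper set
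$K\subseteq\N^X$ \emph{respects} $q\preceq P$ if $\varphi(P)\subseteq K$
implies $\varphi(q)\in K$ for every affine substitution $\varphi$ into $\N^X$.

For a variety $\cW\subseteq\cI$, call $K$ \emph{$\cW$-closed} if it respects
all absorptions of $\cW$. Equivalently, $q\in K$ whenever $P\subseteq K$ and
$\cW\models q\preceq P$. Preimages of $\cW$-closed sets under affine
substitutions are $\cW$-closed. The least $\cW$-closed set containing $P$ is
its \emph{$\cW$-closure} $\{q:\cW\models q\preceq P\}$. We call $K$
\emph{$m$-capped} if membership in $K$ is unaffected by truncating entries at
$m$. Every $\cI_m$-closed set is $m$-capped.

The free commutative ai-semiring on $X$ consists of the finite nonempty sets
of nonzero vectors, with union and setwise vector addition. Given a
$\cV$-closed set $K$, put $f\sim g$ when
\[
 a+f\subseteq K\iff a+g\subseteq K\qquad\text{for every }a\in\N^X.
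\]
This is a congruence, and we denote the quotient by $S(K)$. The following
lemma is the principal-vector criterion of \cite{ZG} for arbitrary exponents.

\begin{lemma}\label{recognition}
Let $K$ be $\cV$-closed. Then $S(K)\in\cV$, and $S(K)$ satisfies an absorption
if and only if $K$ respects it. Hence, for a variety $\cW\subseteq\cI$, we have
$S(K)\in\cW$ if and only if $K$ is $\cW$-closed. If $K$ is $m$-capped, then
$S(K)$ is a finite member of $\cU_m$.
\end{lemma}
\begin{proof}
As $K$ is $\cV$-closed, $\cV\models f=g$ implies $f\sim g$. So $S(K)$ is a
quotient of a free algebra of $\cV$. The identities $(x+y)^k=x^k+y^k$ hold in
$A$. Consequently, if each variable $y$ is assigned the class of $f_y$, then
$x^p$ takes as value the class of $\{\sum_yp_ya_y:a_y\in f_y\}$.

Suppose that $K$ respects $q\preceq P$. If $a_0+\sum_yp_ya_y\in K$ for all
$p\in P$ and all choices $a_y\in f_y$, then $a_0+\sum_yq_ya_y\in K$ for all
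such choices. Thus the absorption holds at this assignment. For the converse,
take $f_y=\{a_y\}$. Finally, an $m$-capped set respects $x^m\preceq x^{m+1}$,
and $S(K)$ is finitely generated.
\end{proof}

\subsection{Punctured sets}
An upper set $K\subseteq\N^X$ is \emph{punctured} if $\delta\notin K$ and
$\delta+e_u\in K$ for all $u\in X$. It then consists of all positive vectors
other than $\delta$ together with its \emph{boundary}, the set of members
having a zero entry. Let $O(K)$ be the set of coordinates at which some member
vanishes, and write $\eta(K)$ for the absorption $\delta\preceq K$. The set
$K$ does not respect $\eta(K)$.

A surjection $\pi:X'\to X$ gives the affine substitution $\pi^*p=p\circ\pi$.
For punctured sets $K\subseteq\N^X$ and $K'\subseteq\N^{X'}$, call $K$ a
\emph{minor} of $K'$ if $\pi^*K\subseteq K'$ for some surjection $\pi$. It
suffices to check this on the boundary of $K$. In that case $K'$ does not
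respect $\eta(K)$, and $\eta(K)$ implies $\eta(K')$.

When $m$ is fixed, $\vc{o}$ denotes the vector with $0$ at $o$ and $m$
elsewhere. Lowering its entry at $u$ to $k$ gives $\vc{o;u^k}$, and lowering
also the entry at $v$ to $l$ gives $\vc{o;u^k,v^l}$. If $K$ is $m$-capped and
$o\in O(K)$, then $\vc o\in K$.

\begin{lemma}\label{closedness}
Let $K\subseteq\N^X$ be punctured, and let every member have coordinate sum
greater than $|X|$. Suppose that, for each $o\in O(K)$, the members vanishing
at $o$ are defined by $p_o=0$ and by inequalities $\sum_uc_up_u\geq c$ with
all $c_u\geq0$. Then $K$ is $\cV$-closed.
\end{lemma}
\begin{proof}
By \eqref{convex}, we must show that an integer vector $q$ above a convex
combination of members lies in $K$. Its coordinate sum shows that
$q\ne\delta$. So $q\in K$ if $q$ is positive. If $q_o=0$, all members used in
the combination vanish at $o$. They satisfy the inequalities for $o$, and so
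does $q$.
\end{proof}

Call a punctured set $K$ \emph{$m$-tight} if for each $p\notin K\cup\{\delta\}$
there is a set $T$ of coordinates such that $\sum_{u\in T}p_u<2m$ and no
member of $K$ agrees with $p$ on $T$.

\begin{lemma}[Blocks]\label{blocks}
Let $K\subseteq\N^X$ and $K'\subseteq\N^{X'}$ be punctured, with $|X|\geq2m$
and $K'$ $m$-tight. If $K'$ does not respect $\eta(K)$, there are disjoint
nonempty blocks $B_u\subseteq X'$, $u\in X$, with the following property. For
each $p\in K$, the vector $\varphi(p)$ equal to $p_u$ on each $B_u$ and to $1$
elsewhere lies in $K'$. In particular, $\varphi$ maps the boundary of $K$ into
that of $K'$.
\end{lemma}
\begin{proof}
Take an affine substitution with $\varphi(K)\subseteq K'$ and
$\varphi(\delta)\notin K'$. If $\varphi(\delta)\neq\delta$, choose $T$ for
$\varphi(\delta)$ by tightness. Fewer than $2m$ of the vectors $a_u$ are
nonzero on $T$. For any other $u$, the member $\varphi(\delta+e_u)$ of $K'$
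agrees with $\varphi(\delta)$ on $T$, a contradiction. Hence
$a_0+\sum_ua_u=\delta$, and the $a_u$ are the indicator vectors of the
required blocks.
\end{proof}

\section{Descending chains and hereditary finite bases}\label{sec:chains}
We first show that punctured sets detect every infinite descending chain of
subvarieties of $\cI_m$.

\begin{lemma}\label{chain}
Let $\cW_1\supsetneq\cW_2\supsetneq\cdots$ be subvarieties of $\cI_m$. After
passing to a subchain, there are $\cW_i$-closed punctured sets
$K_i\subseteq\N^{X_i}$ and absorptions $\theta_i$ such that
\begin{enumerate}
\item $\theta_i$ follows from $\eta(K_i)$, holds in $\cW_{i+1}$ and fails in
$\cW_i$;
\item $K_i$ is not a minor of $K_l$ for $i<l$, and $|X_i|\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{support}(i), every $\cW_i$ contains $D$. Choose an absorption
$q\preceq P$ that holds in $\cW_{i+1}$ and fails in $\cW_i$. By
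Lemma~\ref{support}(ii), we may assume that its set of variables is
$X=\supp q$. Let $K$ be the $\cW_i$-closure of $P$. Truncate $q$ at $m$ and
then raise it to a maximal element of $\{1,\ldots,m\}^X\setminus K$. The
absorption $q\preceq K$ still holds in $\cW_{i+1}$.

Put $Y=\{u:q_u=m\}$. Since $m\delta\in K$, we have $Y\neq X$. Choose a set
$X_i$ and a map $\rho:X_i\to X\setminus Y$ whose fibre over $u$ has $q_u$
elements. Define
\[
 \sigma(p)=m\sum_{y\in Y}e_y+\sum_{v\in X_i}p_ve_{\rho(v)},
 \qquad K_i=\sigma^{-1}(K).
\]
Then $K_i$ is $\cW_i$-closed. It is punctured because $\sigma(\delta)=q$ and
$q$ is maximal. Let $\theta_i$ be $\eta(K_i)$ if $Y=\varnothing$, and let it be
$\eta(K_i)$ multiplied by $z^m$, with $z$ new, otherwise.

In $\theta_i$, replace each $v$ by $\rho(v)$ and $z$ by $\prod_{y\in Y}y$.
The result is $q\preceq\sigma(K_i)$. As $\sigma(K_i)\subseteq K$ and
$q\notin K$, the absorption $\theta_i$ fails in $\cW_i$.

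Next, in $q\preceq K$, replace each $u\notin Y$ by the sum of the variables in
$\rho^{-1}(u)$. If $Y\ne\varnothing$, also replace the variables of $Y$ by $z$
and multiply by $z^m$. The left side of $\theta_i$ is now a summand of the
left side. A summand on the right that arises from $p\in K$ is $x^{p'}$ or
$x^{p'}z^m$, where $\sigma(p')$ equals $p$ outside $Y$ and $m$ on $Y$. Thus
$\sigma(p')\in K$ and $p'\in K_i$. So $\theta_i$ holds in $\cW_{i+1}$.

Pass to a subchain on which the factor $z^m$ is always present or always
absent. If $i<l$ and $K_i$ were a minor of $K_l$, then $\theta_i$ would imply
$\theta_l$, and $\theta_l$ would hold in $\cW_l\subseteq\cW_{i+1}$. This is
false. In particular, no two $K_i$ agree up to renaming of variables. Each
finite set carries only finitely many $m$-capped sets, so $|X_i|\to\infty$.
\end{proof}

\begin{theorem}\label{dichotomy}
A variety $\cW\subseteq\cI$ has at most countably many subvarieties if they
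satisfy the descending chain condition, and $2^{\aleph_0}$ subvarieties
otherwise. It is hereditarily finitely based if and only if it is finitely
based and has at most countably many subvarieties.
\end{theorem}
\begin{proof}
Under the chain condition, each subvariety is defined within $\cW$ by finitely
many identities, so there are at most countably many. In any case there are at
most $2^{\aleph_0}$. Suppose now that the chain condition fails.

If $\cW$ lies in no $\cI_m$, its one-generated free algebra is the subalgebra
of positive integers of $A$. That algebra generates $\cV$
\cite[Lemma~2.4]{ZG}, which has $2^{\aleph_0}$ subvarieties
\cite[Theorem~1.1(v)]{ZG}.

If $\cW\subseteq\cI_m$, apply Lemma~\ref{chain} and choose finite algebras
$S_i\in\cW_i$ that fail $\theta_i$. Then $S_l\models\theta_i$ for $l>i$. We
claim that $S_i\models\theta_l$ whenever $|X_l|>|S_i|$; the argument is as in
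\cite[Section~2]{Wu}. For $k>|S_i|$ and $b_1,\ldots,b_k\in S_i$, the products
$b_1\cdots b_t$ decrease with $t$. Hence $b_1\cdots b_{t-1}=b_1\cdots b_t$ for
some $t\geq2$, and then $b_1\cdots b_k=(b_1\cdots b_k)b_t$. This proves
$\eta(K_l)$, and so $\theta_l$, in $S_i$. After passing to a subsequence, we
have $S_i\models\theta_l$ exactly when $i\neq l$. Distinct nonempty sets of
these algebras generate distinct subvarieties, which gives $2^{\aleph_0}$ of
them.

For the last assertion, there are only countably many finitely based varieties.
Conversely, a finitely based variety with the descending chain condition is
hereditarily finitely based.
\end{proof}

\begin{lemma}[Critical sequences]\label{critical}
Let $\cW\subseteq\cI_m$ be nonfinitely based. Then $D\in\cW$, and there are
$m$-capped punctured sets $K_i\subseteq\N^{X_i}$ with $|X_i|\to\infty$ such
that
\begin{enumerate}[label=\textup{(C\arabic*)}]
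\item $K_i$ is not a minor of $K_l$ for $i<l$;
\item for each $r$, almost all $K_i$ respect all absorptions of $\cW$ in at
most $r$ variables;
\item if a punctured set $L$ is a minor of infinitely many $K_i$, then
$\eta(L)$ fails in $\cW$.
\end{enumerate}
These properties pass to subsequences.
\end{lemma}
\begin{proof}
Let $\cW_r$ be defined within $\cI_m$ by the absorptions of $\cW$ in at most
$r$ variables. It is finitely based, so $\cW_r\neq\cW$, while
$\bigcap_r\cW_r=\cW$. Thus the $\cW_r$ contain an infinite strictly descending
chain, and all of them contain $D$ by Lemma~\ref{support}(i).
Lemma~\ref{chain} gives (C1) and (C2), and (C3) follows from (C2).
\end{proof}

We call such a sequence \emph{critical} for $\cW$.

\section{Limit varieties satisfying \texorpdfstring{$x^2=x^3$}{square stabilization}}
\label{sec:two}
In this section $m=2$ and $n\geq4$.

\subsection{Two families of quotients}
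Let $H_n$ be the punctured set on $\{1,\ldots,n\}$ whose boundary consists of
the vectors with one zero and all other entries at least $2$. Let $J_n$ be the
punctured set on $\{0,1,\ldots,n\}$ whose boundary consists of the vectors $p$
with $p_0=0$, with all other entries positive, and with at most one entry
equal to $1$. Obtain $H_n^\circ$ and $J_n^\circ$ by keeping only the boundary
members with $p_n\geq2$. Then
\[
 \eta(H_n^\circ)=\mathsf H_n,\qquad \eta(J_n^\circ)=\mathsf J_n .
\]

All four sets are $2$-capped. They are $\cV$-closed by Lemma~\ref{closedness};
for $J_n$ the inequalities are $p_u\geq1$ and $p_u+p_v\geq3$, for distinct
$u,v\geq1$. They are also $2$-tight, because a nonmember other than $\delta$ is
excluded by one of its zeros together with at most two entries not exceeding
$1$. Define subvarieties of $\cU_2$ by
\[
 \cZ=\V\{S(H_n^\circ):n\geq4\},\qquad \cZ'=\V\{S(J_n^\circ):n\geq4\}.
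\]

\begin{lemma}\label{twonfb}
An identity holds in $\cZ$ if and only if it holds in almost all $S(H_n)$. The
same is true of $\cZ'$ and the $S(J_n)$. The varieties $\cZ$ and $\cZ'$ are
nonfinitely based and incomparable.
\end{lemma}
\begin{proof}
Let $M$ stand for $H$ or $J$. For $l>n$ and $\pi(u)=\min(u,n)$, we have
$M_n^\circ=(\pi^*)^{-1}(M_l)$. So an absorption not respected by $M_n^\circ$
is respected by no $M_l$ with $l>n$.

Conversely, let $q\preceq P$ have $r$ variables, and suppose that
$\varphi(P)\subseteq M_n$ and $\varphi(q)\notin M_n$, where $n>3^{r+1}$. We may
truncate the $r+1$ vectors defining $\varphi$ at $2$. Then they all take equal
values at some two of the coordinates $1,\ldots,n$. By symmetry we may take
these to be $n-1$ and $n$. A member of $M_n$ whose last two entries agree lies
in $M_n^\circ$. So $M_n^\circ$ does not respect $q\preceq P$. This proves the
first two assertions.

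Every $M_k^\circ$ respects $\eta(M_n)$. Otherwise take blocks as in
Lemma~\ref{blocks}. Since boundary members of $M_k^\circ$ have $p_k\geq2$, the
coordinate $k$ lies in a block $B_u$, and $p_u\geq2$ on the whole boundary of
$M_n$. But $M_n$ has no such coordinate $u$. Therefore no $S(H_n)$ lies in
$\cZ$ and no $S(J_n)$ lies in $\cZ'$, although a finite basis would hold in
almost all of them.

Finally, $\mathsf H_4$ fails in $\cZ$. It holds in $\cZ'$ by
Lemma~\ref{blocks}, since $|O(H_4^\circ)|=3$ and $|O(J_k^\circ)|=1$. Similarly,
$\mathsf J_4$ fails in $\cZ'$ and holds in $\cZ$, since no boundary member of
$H_k^\circ$ has an entry $1$.
\end{proof}

The variety called $\cZ$ in \cite{ZG} is defined by the identities that hold
in almost all of certain finite semirings $\mathcal R_n$. By
\cite[Lemma~7.1]{ZG} and Lemma~\ref{recognition}, $\mathcal R_n$ and $S(H_n)$
satisfy the same identities. So our notation agrees with theirs.

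\begin{lemma}\label{exclusion}
Let $\cW\subseteq\cI_2$ be a variety.
\begin{enumerate}
\item $\cZ\subseteq\cW$ if and only if every $\mathsf H_n$ fails in $\cW$.
\item $\cZ'\subseteq\cW$ if and only if $G_2$ and every $\mathsf J_n$ fail in
$\cW$.
\end{enumerate}
\end{lemma}
\begin{proof}
The identity $\mathsf H_n$ fails in $\cZ$, and $\mathsf J_n$ fails in $\cZ'$.
The vector $(0,1,1,2,2)$ lies outside $J_4^\circ$, while raising either entry
$1$ gives a member. So $G_2$ fails in $\cZ'$. This proves necessity. Under
either condition on the right, Lemma~\ref{support}(i) shows that $D\in\cW$.
Let $G_1$ denote $xz^2\preceq x^2z^2$.

(i) In $\cI_2$ we have $xy\preceq(x+y)^2=(x+y)^3\preceq x^2+y^2$. Thus $G_1$
implies $xyz\preceq x^2z^2+y^2z^2$, and hence $\mathsf H_n$. So $G_1$ fails in
$\cW$. Suppose that $\cW\models q\preceq H_n^\circ$ with $q\notin H_n^\circ$.
Then $q\neq\delta$, so $q$ has a zero. By Lemma~\ref{support}(ii),
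$\cW\models q\preceq P$ for a nonempty set $P\subseteq H_n^\circ$ of vectors
supported in $\supp q$. Hence $q$ has exactly one zero, at a coordinate other
than $n$. As $q$ is not a member, $q_u=1$ for some $u$, whereas $p_u\geq2$ for
all $p\in P$. Projection to $\{u\}$ gives $G_1$, a contradiction. So
$H_n^\circ$ is $\cW$-closed, and $S(H_n^\circ)\in\cW$.

(ii) Since $G_1$ implies $G_2$, both fail in $\cW$. Suppose that
$\cW\models q\preceq J_n^\circ$ with $q\notin J_n^\circ$, and restrict to
$\supp q$ as before. The only zero of $q$ is at $0$. Either $q_n=1$, or
$q_u=q_v=1$ for distinct $u,v$. Projection to $\{n\}$ gives $G_1$ in the first
case, and projection to $\{u,v\}$ gives $G_2$ in the second. Both are
impossible, so $J_n^\circ$ is $\cW$-closed.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{two}
Every nonfinitely based subvariety of $\cI_2$ contains $\cZ$ or $\cZ'$.
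Consequently these two are the limit subvarieties of $\cI_2$.
\end{theorem}
\begin{proof}
Let $\cW\subseteq\cI_2$ be nonfinitely based and contain neither variety. Take
a critical sequence $(K_i)$, and put $O_i=O(K_i)$.

If $|O_i|\geq n$, then $H_n^\circ$ is a minor of $K_i$. Indeed, take $n-1$
elements of $O_i$ as the fibres over $1,\ldots,n-1$, and send all other
coordinates to $n$. By (C3) and Lemma~\ref{exclusion}(i), the numbers $|O_i|$
are therefore bounded.

Let $N_i$ be the set of $v\notin O_i$ such that $\vc{o;v^1}\in K_i$ for some
$o\in O_i$. If a single $o$ serves for $n$ elements $v$, then $J_n^\circ$ is a
minor of $K_i$. Here $o$ is the fibre over $0$, and $n-1$ of these elements are
the fibres over $1,\ldots,n-1$. By (C3) and Lemma~\ref{exclusion}(ii), either
$\cW\models G_2$ or the numbers $|N_i|$ are bounded.

If $\cW\models G_2$, put $C_i=O_i$ and assume that all $K_i$ respect $G_2$.
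Otherwise put $C_i=O_i\cup N_i$. Passing to a subsequence and renaming, we may
assume that $C_i=C$ is independent of $i$. Put $V_i=X_i\setminus C$. A
\emph{pattern} is a vector $t\in\{0,1,2\}^C$ having a zero. Let $[t]$ be its
extension by $2$ on $V_i$. For $v\in V_i$, let $[t;v]$ be obtained from $[t]$
by lowering the entry at $v$ to $1$.

Suppose that $p\in\{0,1,2\}^{X_i}$ restricts to a pattern $t$, is positive on
$V_i$, and has an entry $2$. We claim that
\begin{equation}\label{types}
 p\in K_i\iff [t]\in K_i\text{ and }[t;v]\in K_i
 \text{ for all }v\in V_i\text{ with }p_v=1 .
\end{equation}
Necessity holds because $K_i$ is an upper set. If $G_2$ fails in $\cW$, no
$[t;v]$ lies in $K_i$, so the right side forces $p=[t]$. If $G_2$ holds, use
induction on the number of entries $1$ in $V_i$. The cases of zero or one such
entry are immediate. If $p_u=p_v=1$ for distinct $u,v\in V_i$, then $p+e_u$
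and $p+e_v$ lie in $K_i$ by induction. Now $G_2$, with $z$ sent to a coordinate
of value $2$, gives $p\in K_i$. This proves \eqref{types}.

The \emph{type} of $v\in V_i$ is the set $\{t:[t;v]\in K_i\}$. There are
finitely many types. By Dickson's lemma there are $i<l$ such that the set
$\{t:[t]\in K_i\}$ is the same for both indices, the same types occur in $V_i$
and $V_l$, and each occurs at least as often in $V_l$. Choose a surjection
$\pi:X_l\to X_i$ that fixes $C$ and maps $V_l$ onto $V_i$ preserving types.

Let $p$ be a boundary member of $K_i$ with entries at most $2$. Its zeros lie
in $C$, and it has an entry $2$ because $\delta\notin K_i$. So \eqref{types}
applies to both $p$ and $\pi^*p$, and yields $\pi^*p\in K_l$. Thus $K_i$ is a
minor of $K_l$, contrary to (C1).

The last assertion now follows from Lemma~\ref{twonfb}.
\end{proof}

\section{Path quotients and minimal subshifts}\label{sec:paths}
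In this section and the next, fix $m\geq3$ and put $j=m-2$.

\subsection{Quotients attached to coloured graphs}
Let $\Gamma$ be a finite loopless graph on a vertex set $V$, with edges
coloured by elements of a finite nonempty set $O$. An edge of colour $o$ is an
\emph{$o$-edge}. Adjoin one more element $s$, and let $X$ be the disjoint union
of $O$, $\{s\}$ and $V$. Let $K(\Gamma)\subseteq\N^X$ be the punctured set
whose boundary consists of the vectors $p$ such that, for some $o\in O$,
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $p_o=0$;
\item $p_u\geq j$ if $u$ is an end of an $o$-edge, and $p_u\geq m$ for all
other $u\ne o$;
\item any two distinct coordinates of value $j$ are joined by an $o$-edge.
\end{enumerate}
A boundary member has exactly one zero and satisfies $p_s\geq m$. Hence
$K(\Gamma)$ is an $m$-capped upper set, and its members have coordinate sum
greater than $|X|$. Given (F2), condition (F3) says that $p_u+p_v\geq2j+1$
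whenever $u,v$ are distinct ends of $o$-edges not joined by an $o$-edge. By
Lemmas~\ref{closedness} and~\ref{recognition}, $S(K(\Gamma))$ is a finite
member of $\cU_m$.

A nonmember other than $\delta$ has a zero outside $O$, or it has a zero
$o\in O$ and violates (F2) or (F3). The entries involved in such a violation
have sum at most $\max(m-1,2j)$. So $K(\Gamma)$ is $m$-tight.

We shall use three absorptions:
\begin{align*}
 \alpha:&& x^{m-1}z^m&\preceq x^mz^m,\\
 \beta:&& x^jy^jz^m&\preceq x^{j+1}y^jz^m+x^jy^{j+1}z^m,\\
 \gamma:&& x^{m-1}yz^m&\preceq x^myz^m+x^{m-1}y^mz^m.
\end{align*}
Two tests for the first two follow by sending $z$ to a coordinate of value
$m$. Let $K$ be an upper set on at least four coordinates.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $\vc o\in K$ and $\vc{o;u^{m-1}}\notin K$, then $K$ does not respect
$\alpha$.
\item If $\vc{o;u^{j+1},v^j}$ and $\vc{o;u^j,v^{j+1}}$ lie in $K$ but
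$\vc{o;u^j,v^j}$ does not, then $K$ does not respect $\beta$.
\end{enumerate}

\begin{lemma}\label{graphclosed}
Every $K(\Gamma)$ respects $\gamma$. If $D\in\cW\subseteq\cI_m$ and both
$\alpha$ and $\beta$ fail in $\cW$, then $K(\Gamma)\cup\{\delta\}$ is
$\cW$-closed.
\end{lemma}
\begin{proof}
Let $p=a_0+(m-1)a+b+mc\notin K(\Gamma)$, with $a,b,c\neq0$. We must show that
$p+a$ or $p+(m-1)b$ is not a member. As $p$ has an entry at least $m$, it
differs from $\delta$ and so has a zero. Both of the other vectors have the
same zeros as $p$. We are done if one of these lies outside $O$, so let
$p_o=0$ with $o\in O$. If $p$ violates (F2) at $u$, then $p_u\leq m-1$, so
$a_u=0$ or $b_u=0$. One of the two vectors then has the same violation. If $p$
violates (F3) at $u,v$, then $p_u=p_v=m-2$, so $a_u=a_v=0$, and $p+a$ has the
same violation.

For the second assertion, suppose that $q\notin K(\Gamma)\cup\{\delta\}$ lies
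in the $\cW$-closure of this set. Then $q$ has a zero. By
Lemma~\ref{support}(ii), $\cW\models q\preceq P$ for a nonempty set $P$ of
members supported in $\supp q$. So $q$ has a single zero $o\in O$, and every
$p\in P$ satisfies (F1)--(F3) for this $o$.

If $q$ violates (F2) at $u$, there is $k\in\{j,m\}$ with $q_u<k\leq p_u$ for
all $p\in P$. Projection to $\{u\}$ gives $x^{q_u}z^m\preceq x^kz^m$.
Multiplying by $x^{m-k}$, if $k<m$, we obtain $\alpha$. If $q$ satisfies (F2)
and violates (F3) at $u,v$, projection to $\{u,v\}$ gives $\beta$. Both
conclusions are excluded.
\end{proof}

\subsection{The variety of a subshift}
A \emph{minimal subshift} over $O$ is a minimal nonempty closed shift-invariant
subset $\Xi$ of $O^{\mathbb Z}$. We always assume that every letter of $O$
occurs in $\Xi$. Let $\Fac(\Xi)$ be the set of nonempty finite factors of
its sequences. Minimality amounts to \emph{uniform recurrence}: each word of
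$\Fac(\Xi)$ occurs in every sufficiently long word of $\Fac(\Xi)$; see
\cite{Lothaire}. In particular, any finite list of words of $\Fac(\Xi)$ occurs
in a single word of $\Fac(\Xi)$ with nonempty gaps between consecutive items.

For a word $w$, let $\Gamma_w$ be the path whose successive edges are coloured
by the letters of $w$, with colour set $O$. Define
\[
 \cL=\cL_{m,\Xi}=\V\{S(K(\Gamma_w)):w\in\Fac(\Xi)\}\subseteq\cU_m .
\]
Then $\cL\models\gamma$. For long $w$, two ends of $o$-edges are nonadjacent
in $\Gamma_w$. So (T1), with $u=s$, and (T2) show that $\alpha$ and $\beta$
fail in $\cL$. In particular $\cL\not\subseteq\cU_{m-1}$. Also $D\in\cL$, by
Lemma~\ref{support}(i), since all $\eta(K(\Gamma_w))$ fail in $\cL$.

Conversely, an $m$-capped punctured set $L\subseteq\N^Y$ determines a graph
$\Gamma(L)$ on $Y\setminus O(L)$, with colour set $O(L)$. Two vertices $u,v$
are joined by an $o$-edge when $\vc{o;u^j,v^j}\in L$; a pair may carry several
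colours. For example, $\Gamma(K(\Gamma))$ is $\Gamma$ together with the
isolated vertex $s$. Call a coloured graph \emph{allowed} if, after deleting
isolated vertices and renaming the colours injectively, it is isomorphic to a
subgraph of $\Gamma_w$ for some $w\in\Fac(\Xi)$.

\begin{lemma}\label{shape}
Let $L\subseteq\N^Y$ be an $m$-capped punctured set with $|Y|\geq2m$, and
suppose that $\eta(L)$ fails in $\cL$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|O(L)|\leq|O|$. Each boundary member has exactly one zero. Its other
entries on $O(L)$ are at least $m$. Its entries outside $O(L)$ are at least
$j$, and at most two of them equal $j$.
\item Some $t\in Y\setminus O(L)$ satisfies $p_t\geq m$ for all boundary
members $p$.
\item The graph $\Gamma(L)$ is allowed.
\end{enumerate}
\end{lemma}
\begin{proof}
Some $K(\Gamma_w)$ does not respect $\eta(L)$. Take blocks $B_y$ and $\varphi$
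as in Lemma~\ref{blocks}. For $o\in O(L)$, the vector $\varphi(\vc o)$ vanishes
on $B_o$, so $B_o$ consists of a single colour. Assertion (a) now follows from
(F1)--(F3), because a path contains no triangle. Assertion (b) is trivial if
the boundary is empty. Otherwise $s$ lies in a block $B_t$, since $m>1$, and
this $t$ has the required properties.

For (c), choose a point $b_y$ in each block. If $uv$ is an $o$-edge of
$\Gamma(L)$, then $\varphi(\vc{o;u^j,v^j})$ vanishes on $B_o$ and has value
$j$ at $b_u$ and $b_v$. By (F3), these two points are joined by an edge whose
colour is the element of $B_o$.
\end{proof}

\begin{proposition}\label{nfb}
The variety $\cL$ has no identity basis in a bounded number of variables.
\end{proposition}
\begin{proof}
Fix $r\geq1$ and $n\geq\max(2r+2,2m)$. Choose $v\in\Fac(\Xi)$ of length $n$
and a nonempty word $v'$ with $vv'v\in\Fac(\Xi)$. Let $\Gamma$ be the cycle
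whose edge colours spell $vv'$. It has more than $n$ edges, and each arc with
at most $n$ edges spells a factor of $vv'v$. A cycle is not allowed, so
$\eta(K(\Gamma))$ holds in $\cL$ by Lemma~\ref{shape}(c). Hence
$S(K(\Gamma))\notin\cL$. It remains to show that $K(\Gamma)$ respects every
absorption $q\preceq P$ of $\cL$ in at most $r$ variables.

By Lemma~\ref{support}(ii), we may assume that all variables occur in $q$.
Suppose that $\varphi(P)\subseteq K(\Gamma)$ and $\varphi(q)\notin K(\Gamma)$.
Lemma~\ref{graphclosed} gives $\varphi(q)=\delta$. Thus the vectors $a_0,a_y$
defining $\varphi$ are indicator vectors of at most $r+1$ disjoint sets that
cover the coordinates. Every $\varphi(p)$ is constant on each of these sets.

Choose a set $U$ of at most $r+1$ vertices that meets each of these sets
containing a vertex. At most $n$ edges of $\Gamma$ meet $U$. They form a
disjoint union of paths, each spelling a word of $\Fac(\Xi)$. By uniform
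recurrence we may regard this union as a subgraph of some $\Gamma_w$ with
$w\in\Fac(\Xi)$. Let $\rho$ map the coordinates of $K(\Gamma_w)$ to those of
$K(\Gamma)$, fixing $O\cup\{s\}\cup U$ and sending all others to $s$. Put
$\psi(p)=\varphi(p)\circ\rho$.

The image of $\rho$ meets each nonempty set of the partition. So $\psi$ is an
affine substitution, and $\psi(p)$ has the same set of entries as $\varphi(p)$.
In particular $\psi(q)=\delta$, and $\psi(p)$ is positive and different from
$\delta$ whenever $\varphi(p)$ is. If $\varphi(p)$ satisfies (F1)--(F3) for
$\Gamma$, then $\psi(p)$ does so for $\Gamma_w$. Indeed, its entries at
vertices outside $U$ are at least $m$, and every edge of $\Gamma$ meeting $U$
belongs to $\Gamma_w$. Hence $\psi(P)\subseteq K(\Gamma_w)$, so $K(\Gamma_w)$
does not respect $q\preceq P$. This contradicts $\cL\models q\preceq P$.
\end{proof}

\begin{proposition}\label{distinct}
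We have $\cL_{m,\Xi}=\cL_{m',\Xi'}$ if and only if $m=m'$ and $\Xi'$ arises
from $\Xi$ by renaming the letters and possibly reversing all sequences.
\end{proposition}
\begin{proof}
These operations only permute the coordinates of the sets $K(\Gamma_w)$, which
proves sufficiency. Conversely, let the varieties coincide. Then $m=m'$,
because $m$ is the least exponent for which $x^m=x^{m+1}$ holds in
$\cL_{m,\Xi}$. For long $w\in\Fac(\Xi)$, the absorption $\eta(K(\Gamma_w))$
fails in $\cL_{m,\Xi'}$. By Lemma~\ref{shape}(c), an injective renaming of
letters, possibly followed by reversal, takes $w$ into $\Fac(\Xi')$. There are
finitely many such operations, so one of them works for arbitrarily long
words. By uniform recurrence it works for all of $\Fac(\Xi)$. It therefore maps
$\Xi$ into $\Xi'$, and onto $\Xi'$ by minimality.
\end{proof}

\section{Finite bases for proper subvarieties}\label{sec:proper}
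We now prove that $\cL=\cL_{m,\Xi}$ has no proper nonfinitely based subvariety.
The first lemma shows that entries equal to $m-1$ can be tested one at a time.

\subsection{The shape of a critical sequence}
\begin{lemma}\label{split}
Let $K\subseteq\N^X$ be an $m$-capped upper set that respects $\gamma$. Let
$p\in\{0,\ldots,m\}^X$ have exactly one zero, at $o$, and at least one entry
$m$. Obtain $\hat p$ from $p$ by raising all entries $m-1$ to $m$. If
$\hat p\in K$, and $\vc{o;u^{m-1}}\in K$ whenever $p_u=m-1$, then $p\in K$.
\end{lemma}
\begin{proof}
Use induction on the number of entries $m-1$. If there are none, then
$p=\hat p$. Otherwise choose $u,t$ with $p_u=m-1$ and $p_t=m$, and put
$b=p-(m-1)e_u-me_t$. If $b=0$, then $p=\vc{o;u^{m-1}}$. If $b\ne0$, apply
$\gamma$ with $x,y,z$ sent to $e_u,b,e_t$. The left side becomes $p$. The first
vector on the right is $p+e_u$, which lies in $K$ by induction. The second
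truncates to $\vc{o;u^{m-1}}$.
\end{proof}

\begin{lemma}\label{sample}
Let $(K_i)$ be critical for a variety $\cW\subseteq\cL$. Then almost all $K_i$
respect $\gamma$ and have properties \textup{(a)} and \textup{(b)} of
Lemma~\ref{shape}. For each $k$ and almost all $i$, every subgraph of
$\Gamma(K_i)$ with at most $k$ vertices is allowed.
\end{lemma}
\begin{proof}
Almost all $K_i$ respect $\gamma$ by (C2). Fix $r$, and let $\pi:X_i\to Y$ be
a surjection with $2m\leq|Y|\leq r$. Call $L=(\pi^*)^{-1}(K_i)$ a
\emph{sample} of $K_i$. It is $m$-capped and punctured, and $K_i$ does not
respect $\eta(L)$. If $i$ is large in terms of $r$, then (C2) shows that
$\eta(L)$ fails in $\cW$, and hence in $\cL$. So Lemma~\ref{shape} applies to
all these samples.

Let $T\subseteq X_i$ have bounded size. For large $i$ there is a sample with
$|Y|=|T|+2m$ in which each element of $T$ is a fibre. Every member of $K_i$
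that equals $m$ outside $T$ comes from a member of this sample. A violation of
(a) is witnessed by members that equal $m$ outside a common set of at most
$\max(4,|O|+1)$ coordinates, since the remaining entries can be set to $m$. It
would therefore appear in a sample. This proves (a) for large $i$. Taking for
$T$ the union of $O(K_i)$ and a set of at most $k$ vertices proves the
assertion about subgraphs.

Suppose that (b) fails for a large $i$. Then for each $u\notin O(K_i)$ there is
$o(u)\in O(K_i)$ with $\vc{o(u);u^{m-1}}\in K_i$. Partition $X_i$ into the
singletons of $O(K_i)$ and exactly $2m+|O|$ further nonempty parts, with $o(u)$
constant on each part. Let $B$ be one of the further parts, and let $o$ be the
value of $o(u)$ on $B$. By Lemma~\ref{split}, $K_i$ contains the vector with
$0$ at $o$, with $m-1$ on $B$, and with $m$ elsewhere. The sample defined by
this partition thus violates (b), a contradiction.
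\end{proof}

\subsection{The limit property}
\begin{theorem}\label{limit}
The variety $\cL_{m,\Xi}$ is a limit variety.
\end{theorem}
\begin{proof}
By Proposition~\ref{nfb}, it suffices to show that a nonfinitely based
subvariety $\cW$ of $\cL$ equals $\cL$. Take a critical sequence $(K_i)$ for
$\cW$, and put $O_i=O(K_i)$, $V_i=X_i\setminus O_i$ and
$\Gamma_i=\Gamma(K_i)$. By Lemma~\ref{sample}, we may assume that every $K_i$
respects $\gamma$ and satisfies (a) and (b). We may also assume that subgraphs
of $\Gamma_i$ on at most four vertices are allowed. Then $\Gamma_i$ has no
multiple edges and has maximum degree at most two. Let $s_i$ be a coordinate as
in (b); it is an isolated vertex of $\Gamma_i$.

For $o\in O_i$ and $u\in V_i$, let $\ell_i(o,u)\in\{j,m-1,m\}$ be the least $k$
with $\vc{o;u^k}\in K_i$. Let $p\in\{0,\ldots,m\}^{X_i}$ have $p_o=0$ and at
least one entry $m$. Then $p\in K_i$ if and only if
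\begin{equation}\label{describe}
 \begin{gathered}
 p=m\text{ on }O_i\setminus\{o\},\qquad
 p_u\geq\ell_i(o,u)\text{ for all }u\in V_i,\\
 \{u:p_u=j\}\text{ has at most one element or is an $o$-edge of }\Gamma_i.
 \end{gathered}
\end{equation}
Necessity follows from (a) and upward closure. Sufficiency follows from
Lemma~\ref{split}, because $\hat p$ is one of $\vc o$, $\vc{o;u^j}$ and
$\vc{o;u^j,v^j}$.

Suppose first that the connected components of the graphs $\Gamma_i$ have
bounded size. Passing to a subsequence and renaming, assume that $O_i$ is
independent of $i$. Label each vertex $u$ by $(\ell_i(o,u))_{o\in O_i}$. There
are finitely many labelled coloured components up to isomorphism. By Dickson's
lemma there are $i<l$ such that $\Gamma_i$ is isomorphic to a union of
components of $\Gamma_l$, with labels and colours preserved. Identify $X_i$
with a subset of $X_l$ accordingly. Let $\pi:X_l\to X_i$ fix $X_i$ and send all
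other coordinates to $s_i$. If $p$ is a boundary member of $K_i$ with entries
at most $m$, then $p_{s_i}=m$. So $\pi^*p$ is the extension of $p$ by entries
$m$, and it satisfies \eqref{describe} for $K_l$. Thus $K_i$ is a minor of
$K_l$, contrary to (C1).

The components therefore have unbounded size. For each $k$, infinitely many
$\Gamma_i$ contain a path with $k$ edges. By Lemma~\ref{sample}, for large $i$
this path spells a word of $\Fac(\Xi)$, after an injective renaming of colours
and a choice of direction.

Fix $w\in\Fac(\Xi)$. For large $k$, such a word contains $w$ and every letter
of $O$. Since $|O_i|\leq|O|$, for infinitely many $i$ we may identify $O_i$ with
$O$ so that $\Gamma_w$ is a subgraph of $\Gamma_i$. Let $\pi$ fix $O$ and the
vertices of $\Gamma_w$, and send all other elements of $X_i$, among them $s_i$,
to $s$. Each end $u$ of an $o$-edge has $\ell_i(o,u)=j$. Comparing (F1)--(F3)
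with \eqref{describe} gives $\pi^*K(\Gamma_w)\subseteq K_i$. By (C3),
\begin{equation}\label{fails}
 \eta(K(\Gamma_w))\text{ fails in }\cW\qquad\text{for every }w\in\Fac(\Xi).
\end{equation}

For infinitely many $i$, the graph $\Gamma_i$ has at least four ends of
$o$-edges for some colour $o$. As degrees are at most two, two of these ends,
$u$ and $v$, are nonadjacent. By \eqref{describe}, test (T2) applies to $K_i$
at $u,v$, and test (T1) applies at $s_i$. Hence (C2) shows that $\alpha$ and
$\beta$ fail in $\cW$. Also $D\in\cW$. By Lemma~\ref{graphclosed}, the
$\cW$-closure of $K(\Gamma_w)$ is contained in $K(\Gamma_w)\cup\{\delta\}$. By
\eqref{fails} it omits $\delta$. So $K(\Gamma_w)$ is $\cW$-closed, and
$S(K(\Gamma_w))\in\cW$ for every $w\in\Fac(\Xi)$. Therefore $\cW=\cL$.
\end{proof}

\section{Completion of the main theorem}\label{sec:end}
\begin{proof}[Proof of Theorem~\ref{main}]
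Part (iv) is Theorem~\ref{dichotomy}. Part (ii) follows from Theorem~\ref{two}
and Lemma~\ref{exclusion}. Part (iii) follows from Theorem~\ref{limit},
Proposition~\ref{distinct} and the failure of $\alpha$ in $\cL_{m,\Xi}$.

For (i), the variety $\cI_1=\cU_1$ is that of distributive lattices, and its
two subvarieties are finitely based. The case $m=2$ is contained in (ii). For
irrational $\lambda\in(0,\frac12)$, let $\Xi_\lambda$ be the closure of the
shift orbit of the sequence
$(\lfloor(n+1)\lambda\rfloor-\lfloor n\lambda\rfloor)_{n\in\mathbb Z}$. This is
a Sturmian subshift. It is minimal, and the letter $1$ has frequency $\lambda$
in each of its sequences \cite{MH,Lothaire}. The frequency of the rarer letter
is unchanged by renaming and reversal. By (iii), for each $m\geq3$ the
varieties $\cL_{m,\Xi_\lambda}$ are $2^{\aleph_0}$ distinct limit subvarieties
of $\cU_m$. A finite signature admits at most $2^{\aleph_0}$ varieties, which
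gives the upper bounds.
\end{proof}

\begin{remark}\label{rem:more}
The varieties above are not all the limit subvarieties of $\cV$. For $m\geq3$
and $n\geq2m$, define $H_n$ and $H_n^\circ$ with the lower bound $2$ replaced
by $m$. These sets are $m$-capped, $m$-tight and $\cV$-closed. The proof of
Lemma~\ref{twonfb}, with $(m+1)^{r+1}$ in place of $3^{r+1}$, shows that the
$S(H_n^\circ)$ generate a nonfinitely based subvariety of $\cU_m$. By
Lemma~\ref{blocks}, it satisfies $\eta(K)$ whenever $K$ has at least $2m$
coordinates and a boundary member with an entry in $\{1,\ldots,m-1\}$. So it
contains none of $\cZ$, $\cZ'$ and the $\cL_{k,\Xi}$ with $k\leq m$. It
contains no $\cL_{k,\Xi}$ with $k>m$ either, since it lies in $\cU_m$. Its limit
subvarieties are therefore different from all of these.
\end{remark}

In $\cU_2$, hereditary finite basability is characterized by excluding two
varieties. A family of excluded varieties that does the same for $\cU_3$ must
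contain every limit subvariety of $\cU_3$, and so cannot be countable.
Moreover, all but countably many of the varieties $\cL_{3,\Xi}$ have undecidable
equational theories, whereas that of $\cZ$ is decidable \cite{ZG}. An explicit
description of all limit subvarieties of $\cU_m$ for $m\geq3$ remains open.

\end{document}
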